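\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Short Proof of the Almost Sure Invariance Principle
for Nonuniformly Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Melbourne and Nicol that H\"older
observations of nonuniformly expanding and nonuniformly hyperbolic maps and
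flows satisfy the almost sure invariance principle when the return time lies
in $L^{2+\delta}$.

Orbits are cut into independent words, and the Skorokhod embedding is applied
to an ordinary forward martingale. The argument needs no spectral theory,
mixing estimates or reverse martingales, and it quotes no invariance principle.
\end{abstract}

\section{Introduction}

The almost sure invariance principle (ASIP) matches the partial sums of a
process, path by path, with a Brownian motion. It contains the central limit
theorem and the law of the iterated logarithm, also in functional
form~\cite{PS}. For uniformly hyperbolic systems it goes back to Denker and
Philipp~\cite{DP}.

For martingales, the ASIP comes from the Skorokhod embedding~\cite{Strassen}.
The obstacle in dynamics is that Gordin's method~\cite{Gordin}, applied to an
expanding map, produces a martingale that runs against the direction of time.

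Melbourne and Nicol~\cite{MN} proved the ASIP for the nonuniformly expanding
and nonuniformly hyperbolic systems of Young~\cite{Y98,Y99}. Their proof and
the later ones each reduce the problem to a substantial invariance principle
for dependent variables.
\begin{itemize}
\item In~\cite{MN}, quasicompactness of a transfer operator gives mixing
estimates for an induced map. These are fed into a blocking theorem of Philipp
and Stout~\cite{PS}, and the result is lifted by~\cite{MT}.
Gou\"ezel~\cite{G10} combines blocking with perturbed transfer operators.
\item Korepanov~\cite{K2} and Cuny, Dedecker, Korepanov and
Merlev\`ede~\cite{CDKM1,CDKM2} build a Markov extension and use or adapt the
approximation theorem of Berkes, Liu and Wu~\cite{BLW}. This gives error terms
that are close to optimal.
\item The simplest proof known to us is that of Korepanov, Kosloff and
Melbourne~\cite{KKM}. Bounds on the invariant density and exponential
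contraction of the transfer operator lead to two martingale-coboundary
decompositions on a tower, each with its own H\"older estimates. One then
invokes the ASIP of Cuny and Merlev\`ede~\cite{CM} for reverse martingales,
which rests on an embedding theorem of Scott and Huggins~\cite{SH}.
Hyperbolic systems need a further cohomological reduction.
\end{itemize}

\begin{rmk}
As Gou\"ezel noticed, the argument in~\cite{MN} gives the ASIP when the initial
point is distributed according to the invariant measure of the induced map.
The passage to the invariant measure of the system itself was supplied by
Korepanov~\cite{K1}; see also~\cite{G20}. The proof below includes this step.
\end{rmk}

Let $T:M\to M$ be a map and write $\phi_N=\sum_{j=0}^{N-1}\phi\circ T^j$.
We say that $\phi:M\to\R$ satisfies the \emph{ASIP with exponent $\beta$} under
a probability measure $m'$ if some probability space carries a point $z$ with
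law $m'$ and a Brownian motion $W$ with variance $\sigma^2\ge0$ such that
\[
\phi_N(z)=W(N)+O(N^\beta)\quad\text{almost surely.}
\]
Constants in almost sure estimates may be random. The main result
of~\cite{MN} is that the following holds with some exponent $\beta<\frac12$.
The definitions are recalled in Section~\ref{sec-nue}.

\begin{thm}\label{thm-intro}
Suppose that $T$ is nonuniformly expanding, with invariant probability measure
$m$ and return time $R\in L^{2+\delta}$, $\delta>0$. Set $p=\min\{2+\delta,4\}$.
Then every H\"older observation $\phi$ with $\int\phi\,dm=0$ satisfies the ASIP
under $m$, with any exponent $\beta>1/p$.
\end{thm}

The proof has three steps. First, the itinerary of a random point is a
concatenation of independent, identically distributed words. Second, if time is
counted in words, the Birkhoff sums are those of a \emph{local} function on a
two-sided Bernoulli shift, that is, one depending exponentially weakly on
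distant coordinates. Third, a centred local function is a forward martingale
difference $V$ plus a coboundary, and $V$ is again local. Hence $V^2$ is local,
and the same lemma controls the clock in the Skorokhod embedding.

The ingredients have a history. The decomposition into words is due to
Zweim\"uller~\cite{Z} and Korepanov~\cite{K1,K2}, and our proof of it condenses
the one in~\cite{K1}. Two-sided sequences of words appear in~\cite{CDKM2}.
The third step is a simple case of the method of Gordin and Strassen, close to
the treatment of causal processes by Wu~\cite{Wu}; a second martingale
approximation for the squares is used in~\cite{Wu,KKM}. The initial measure is
changed by a case of Thorisson's shift-coupling theorem~\cite{Th}, and coupling
along orbits serves the same purpose in~\cite{K1,G20}.

Our contribution is the way these are joined. The
papers~\cite{K2,CDKM1,CDKM2} work in the original time, on a tower over the
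words, and construct a measure-preserving semiconjugacy to $M$. We stay on the
Bernoulli shift and construct only one real function on it. The time change is
absorbed in the Skorokhod clock, and stable directions, periodicity and the
case $\sigma=0$ need no separate treatment. The price is an error term less
sharp than those of~\cite{KKM,CDKM2}.

\paragraph{Planar periodic Lorentz gas}
Consider a particle moving at unit speed on the two-torus among finitely many
disjoint convex scatterers, whose boundaries are $C^3$ with nonvanishing
curvature. The horizon is \emph{finite} if the time between collisions is
bounded. Using the towers of Young~\cite{Y98} and Chernov~\cite{Ch}, we recover
the principal application in~\cite{MN}.

\begin{thm}\label{thm-Lorentz}
Mean zero H\"older observations of the collision map satisfy the ASIP with any
exponent $\beta>\frac14$. When the horizon is finite, so do those of the flow.
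\end{thm}

Section~\ref{sec-expand} contains the whole argument and treats expanding maps
and semiflows. Section~\ref{sec-hyp} checks its hypotheses for hyperbolic
systems, and Section~\ref{sec-app} gives applications. The textbook facts from
probability that we use are stated in the appendix.

\section{Nonuniformly expanding systems}
\label{sec-expand}

The independent words are constructed in Section~\ref{sec-GM}.
Sections~\ref{sec-local} and~\ref{sec-Bern} concern Bernoulli shifts only.
The two strands meet in Section~\ref{sec-tower}, and Theorem~\ref{thm-intro} is
deduced in Section~\ref{sec-nue}. From now on we fix
\[
2<p\le4,\qquad \beta>1/p.
\]
All given sets and maps are measurable, and H\"older functions are understood
to be bounded.

\subsection{Gibbs-Markov maps}
\label{sec-GM}

Let $A$ be a finite or countable alphabet, $A^+$ the set of nonempty finite
words, and $\Sigma=A^{\N}$. For $x,y\in\Sigma$, let $s(x,y)$ be the length of
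their longest common initial segment. For $\theta\in(0,1)$, the metric
$d_\theta=\theta^s$ gives $\Sigma$ diameter at most $1$. Given a word $w$, we
write $|w|$ for its length, $[w]$ for the set of sequences beginning with $w$,
and $w_*$ for the push-forward of measures by $x\mapsto wx$.

\begin{defn}
A probability measure $\nu$ on $\Sigma$ is \emph{Gibbs} if there are $D\ge0$,
$\theta\in(0,1)$ and functions $g_a:\Sigma\to(0,\infty)$ such that for all
$a\in A$,
\begin{equation}\label{eq-Gibbs}
\nu|_{[a]}=a_*(g_a\nu),\qquad
\log g_a\ \text{is $D$-Lipschitz for $d_\theta$}.
\end{equation}
\end{defn}
Invariance of $\nu$ is not required. By induction, $\nu[w]>0$ for every $w$.

Such measures arise as follows. Let $(Y,\mu)$ be a probability space with a
partition $\{Y_a\}_{a\in A}$, and let $f:Y\to Y$. The \emph{itinerary} of $y$
is $\iota(y)=a_0a_1\cdots$, where $f^ky\in Y_{a_k}$. Put
$s(x,y)=s(\iota x,\iota y)$. A \emph{Gibbs-Markov map} with full branches
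satisfies
\begin{equation}\label{eq-GM}
f_*(\mu|_{Y_a})=g_a\mu,\qquad
|\log g_a(x)-\log g_a(y)|\le D\theta^{s(x,y)}.
\end{equation}
Thus $\log g_a$ is a real $D$-Lipschitz function of the itinerary, and it
extends to one on all of $\Sigma$. For $\nu=\iota_*\mu$ and $E\subset\Sigma$ we
get $\nu(aE)=\mu(Y_a\cap f^{-1}\iota^{-1}E)=\int_Eg_a\,d\nu$, so $\nu$ is Gibbs.

Given integers $R_a\ge1$, define $r(a_1\cdots a_k)=R_{a_1}+\dots+R_{a_k}$.

\begin{lemma}\label{lem-words}
Let $\nu$ be Gibbs, with $\sum_aR_a^p\,\nu[a]<\infty$. There is a probability
vector $(\pi_w)_{w\in A^+}$ such that, if $w_0,w_1,\dots$ are independent with
law $\pi$, then the concatenation $w_0w_1\cdots$ has law $\nu$ and
$r(w_0)\in L^p$.
\end{lemma}

\begin{proof}
Let $K=(D+1)/(1-\theta)$, so that $K>1$ and $D+\theta K=K-1$, and let
$\xi=e^{-K}/K$. Starting from $\rho_\emptyset=1$, define recursively
\[
u_{wa}(x)=g_a(x)\rho_w(ax),\qquad
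\pi_{wa}=\xi\int u_{wa}\,d\nu,\qquad
\rho_{wa}=u_{wa}-\pi_{wa}.
\]
We claim that $\rho_w>0$ and that $\log\rho_w$ is $K$-Lipschitz. If this holds
for $w$, then $\log u_{wa}$ is $(K-1)$-Lipschitz, so
$u_{wa}\ge e^{-K}\int u_{wa}\,d\nu=K\pi_{wa}$. Where $e^t\ge K\pi_{wa}$, the
derivative of $t\mapsto\log(e^t-\pi_{wa})$ lies between $1$ and $K/(K-1)$.
This proves the claim for $wa$.

By~\eqref{eq-Gibbs},
\[
\rho_w\nu=\sum_aa_*(u_{wa}\nu)
=\sum_a\pi_{wa}\,a_*\nu+\sum_aa_*(\rho_{wa}\nu),
\]
and the last sum carries the fraction $1-\xi$ of the mass. By induction,
\[
\nu=\sum_{1\le|w|\le n}\pi_w\,w_*\nu+\sum_{|w|=n}w_*(\rho_w\nu),
\qquad \sum_{|w|=n}\int\rho_w\,d\nu=(1-\xi)^n.
\]
Hence $\nu=\sum_w\pi_w\,w_*\nu$ and $\sum_w\pi_w=1$. Iterating, we see that
$w_0\cdots w_{n-1}x$ has law $\nu$ if $x$ has law $\nu$ and is independent of
the words. This sequence agrees with $w_0w_1\cdots$ in the first $n$ letters.
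Since $n$ is arbitrary, $w_0w_1\cdots$ has law $\nu$.

The words beginning with $wa$ have total weight
\[
\sum_{k\ge0}\xi(1-\xi)^k\int u_{wa}\,d\nu
=\int_{[a]}\rho_w\,d\nu\le e^K\nu[a]\int\rho_w\,d\nu.
\]
Summing over $|w|=n$, the probability that $w_0$ has an $(n+1)$st letter and
that this letter is $a$ is at most $e^K(1-\xi)^n\nu[a]$. By Minkowski's
inequality,
\[
\|r(w_0)\|_p\le\sum_{n\ge0}
\Bigl(e^K(1-\xi)^n\sum_aR_a^p\,\nu[a]\Bigr)^{1/p}<\infty.\qedhere
\]
\end{proof}

\subsection{Local observations}
\label{sec-local}

Let $\Omega=(A^+)^{\Z}$, with points $\omega=(w_i)_{i\in\Z}$, product measure
$\PP=\pi^{\Z}$ and left shift $S$. Let $\cF_j$ be the $\sigma$-algebra
generated by $\{w_i:i\le j\}$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq-BC}
Z\circ S^n=o(n^{1/q})\quad\text{a.s., for every $Z\in L^q(\Omega)$.}
\end{equation}

A function on $\Omega$ has \emph{range $n$} if it depends only on
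$w_{-n},\dots,w_n$. For $q\ge1$, the space $\cL^q$ of \emph{local} observations
consists of those $Z\in L^q$ for which there are $\kappa\in(0,1)$ and functions
$Z_n$ of range $n$, $n\ge0$, with $\|Z-Z_n\|_q=O(\kappa^n)$. It is a vector
space. If $Z\in\cL^{2q}$ then $Z^2\in\cL^q$, because
$\|Z^2-Z_n^2\|_q\le\|Z-Z_n\|_{2q}\|Z+Z_n\|_{2q}$.

\begin{lemma}\label{lem-mart}
Every $Z\in\cL^q$ with $\E Z=0$ can be written as $Z=V+\chi\circ S-\chi$, where
$\chi\in L^q$, $V\in\cL^q$, $V$ is $\cF_0$-measurable and $\E(V|\cF_{-1})=0$.
In particular, $(V\circ S^k)_{k\ge0}$ is a martingale difference sequence for
the increasing filtration $(\cF_k)$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ has range $n$, and let
$Z^{(j)}=\E(Z|\cF_j)-\E(Z|\cF_{j-1})$. By independence,
$Z=\sum_{|j|\le n}Z^{(j)}$ and $Z^{(j)}$ depends only on $w_{-n},\dots,w_j$. So
\[
V=\sum_{|j|\le n}Z^{(j)}\circ S^{-j}
\]
depends only on $w_{-2n},\dots,w_0$ and satisfies $\E(V|\cF_{-1})=0$.
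By telescoping, $Z^{(j)}-Z^{(j)}\circ S^{-j}=\chi_j\circ S-\chi_j$, where
$\pm\chi_j$ is a sum of $|j|$ translates of $Z^{(j)}$. Taking
$\chi=\sum_j\chi_j$ gives the decomposition, with
\[
\|V\|_q+\|\chi\|_q\le\sum_{|j|\le n}2(1+|j|)\|Z\|_q\le4(n+1)^2\|Z\|_q.
\]

In general, subtract constants so that $\E Z_n=0$, and decompose each term of
$Z=Z_0+\sum_{n\ge1}(Z_n-Z_{n-1})$ in this way. The resulting series for $V$
and $\chi$ converge in $L^q$, since their $n$th terms have norm
$O((n+1)^2\kappa^n)$. The $n$th term for $V$ has range $2n$, so $V$ is local.
\end{proof}

\begin{cor}\label{cor-SLLN}
If $1<q\le2$, $Z\in\cL^q$ and $\E Z=0$, then $\sum_{k<n}Z\circ S^k=o(n^b)$
almost surely for every $b>1/q$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-Chow} to $V$ and~\eqref{eq-BC} to $\chi$.
\end{proof}

Here and below, sums over $k<n$ start at $k=0$.

\subsection{ASIP for Bernoulli shifts}
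\label{sec-Bern}

Let $t_n=\sum_{k<n}r(w_k)$ and $\bar r=\E\,r(w_0)$, so that $t_n/n\to\bar r$
almost surely.

\begin{prop}\label{prop-Bern}
Let $X\in\cL^p$ with $\E X=0$. On an extension of $\Omega$ there is a Brownian
motion $W$, with variance $\sigma^2\ge0$, such that
\[
\sum_{k<n}X\circ S^k=W(t_n)+O(n^\beta)\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
Write $X=V+\chi\circ S-\chi$ by Lemma~\ref{lem-mart}. In view
of~\eqref{eq-BC}, it is enough to treat $V$. Set $\sigma^2=\E V^2/\bar r$.
Theorems~\ref{thm-Sk} and~\ref{thm-transfer} provide a standard Brownian motion
$B$ and times $\tau_k\ge0$ such that
\[
\sum_{k<n}V\circ S^k=B\Bigl(\sum_{k<n}\tau_k\Bigr),
\]
where $\tau_k-V^2\circ S^k$ is a martingale difference sequence bounded in
$L^{p/2}$. Now
\[
\sum_{k<n}\tau_k-\sigma^2t_n
=\sum_{k<n}(\tau_k-V^2\circ S^k)
+\sum_{k<n}\bigl(V^2-\sigma^2r(w_0)\bigr)\circ S^k.
\]
Choose $b$ with $2/p<b<\min\{1,2\beta\}$. The first sum on the right is
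$o(n^b)$ by Theorem~\ref{thm-Chow}. So is the second, by
Corollary~\ref{cor-SLLN}, since $V^2-\sigma^2r(w_0)$ lies in $\cL^{p/2}$ and
has mean zero. Proposition~\ref{prop-BM} now gives
$B(\sum_{k<n}\tau_k)=B(\sigma^2t_n)+O(n^\beta)$. Take $W(t)=B(\sigma^2t)$.
\end{proof}

The next lemma takes care of the initial distribution. Its proof is the
classical filling scheme of ergodic theory.

\begin{lemma}\label{lem-shift}
Let $\omega'$ be a random element of $\Omega$ whose law is absolutely
continuous with respect to $\PP$. On an extension of the probability space
there is a random integer $J\ge0$ such that $S^J\omega'$ has law $\PP$.
\end{lemma}

\begin{proof}
Let $u_0$ be the density of the law of $\omega'$, let $v_0=1$, and define
\[
c_n=\min\{u_n,v_n\circ S^n\},\qquad u_{n+1}=u_n-c_n,\qquad
v_{n+1}=v_n-c_n\circ S^{-n}.
\]
Then $u_n$ and $v_n$ decrease to limits $u,v\ge0$ with $\E u=\E v$, and
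$\min\{u,v\circ S^n\}=0$ for all $n\ge0$. If $\E v>0$, then by ergodicity
almost every forward orbit visits $\{v>0\}$. This forces $u=0$ a.s., a
contradiction. Hence $u=v=0$ a.s., that is, $\sum_nc_n=u_0$ and
$\sum_nc_n\circ S^{-n}=1$. Given $\omega'$, choose $J=n$ with probability
$c_n(\omega')/u_0(\omega')$. Then $S^J\omega'$ has law
$\sum_nS^n_*(c_n\PP)=\sum_n(c_n\circ S^{-n})\PP=\PP$.
\end{proof}

\subsection{ASIP for maps modelled by towers}
\label{sec-tower}

Let $T:M\to M$ be a map. Let $Y\subset M$ carry a probability measure $\mu$ and
a partition $\{Y_a\}_{a\in A}$, and let $R_a\ge1$ be integers with
$T^{R_a}Y_a\subset Y$. Define the return time $R$ and the induced map
$f:Y\to Y$ by $R=R_a$ and $f=T^{R_a}$ on $Y_a$. Itineraries and separation
times refer to $f$. We assume that
\begin{equation}\label{eq-tower}
\nu=\iota_*\mu\ \text{is Gibbs},\qquad R\in L^p(\mu).
\end{equation}

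\begin{defn}
(a) A bounded function $\phi:M\to\R$ is \emph{dynamically H\"older} if there
are $C>0$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{eq-dyn}
|\phi(T^\ell f^nx)-\phi(T^\ell f^ny)|\le C\kappa^n
\end{equation}
whenever $n\ge0$, $x,y\in Y$, $s(x,y)>2n$ and $0\le\ell<R(f^nx)$.

(b) A probability measure $m'$ on $M$ is \emph{admissible} if some probability
space carries a point $z$ with law $m'$ and a random integer $L\ge0$ such that
$T^Lz\in Y$ and the law of $\iota(T^Lz)$ is absolutely continuous with respect
to $\nu$.
\end{defn}

If $m'$ is admissible, then so is every probability measure $m''\ll m'$:
multiply the underlying probability by $\frac{dm''}{dm'}(z)$.

\begin{thm}\label{thm-tower}
Assume~\eqref{eq-tower}, and let $m$ be an admissible $T$-invariant probability
measure. If $\phi$ is dynamically H\"older and $\int\phi\,dm=0$, then $\phi$
satisfies the ASIP with exponent $\beta$ under every admissible measure.
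\end{thm}

\begin{proof}
Take $\pi$ from Lemma~\ref{lem-words}, and let $(\Omega,\PP)$ be as above.

\emph{A local observation.} For $\omega\in\Omega$ and $n\ge0$, define
\[
Q_n(\omega)=T^{\,r(w_{-n})+\dots+r(w_{-1})}
\bigl(\iota^{-1}[w_{-n}\cdots w_n]\bigr),\qquad
X_n(\omega)=\sup_{Q_n(\omega)}\phi_{r(w_0)}.
\]
The sets $Q_n(\omega)$ decrease with $n$. They are nonempty because cylinders
have positive $\nu$-measure. The function $X_n$ has range $n$, and
$|X_n|\le|\phi|_\infty r(w_0)$.

Let $x,y\in\iota^{-1}[w_{-n}\cdots w_n]$. If a letter of $w_0$ occupies
position $i$ in their itineraries, counting from $0$, then $i\ge n$ and
$s(x,y)>i+n$. So~\eqref{eq-dyn} applies to the pair $f^{i-n}x$, $f^{i-n}y$.
Summing over these $i$ and over $\ell$ shows that $\phi_{r(w_0)}$ oscillates by
at most $C\kappa^nr(w_0)$ on $Q_n(\omega)$. The decreasing limit
$X(\omega)=\lim X_n(\omega)$ lies between the infimum and the supremum of
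$\phi_{r(w_0)}$ on each $Q_n(\omega)$. Hence
\begin{equation}\label{eq-X}
|\phi_{r(w_0)}-X(\omega)|\le C\kappa^nr(w_0)\quad\text{on $Q_n(\omega)$}.
\end{equation}
In particular $|X_n-X|\le C\kappa^nr(w_0)$, so $X\in\cL^p$.

\emph{Coding the orbit.} Let $m'$ be admissible, with $z$ and $L$ as in the
definition, and let $\rho\nu$ be the law of $\iota(T^Lz)$. The map
$c(\omega)=w_0w_1\cdots$ takes $\PP$ to $\nu$, so it takes $(\rho\circ c)\PP$
to $\rho\nu$. By Theorem~\ref{thm-transfer}, we can adjoin $\omega'=(w_i')$
with law $(\rho\circ c)\PP$ such that $c(\omega')=\iota(T^Lz)$. With $J$ from
Lemma~\ref{lem-shift}, set
\[
\omega=S^J\omega',\qquad L'=L+\sum_{k<J}r(w_k'),\qquad y=T^{L'}z.
\]
Then $\omega$ has law $\PP$, the point $y\in Y$ has itinerary $w_0w_1\cdots$,
and $|\phi_N(z)-\phi_N(y)|\le2L'|\phi|_\infty$ for all $N$.

Since $T^{t_k}y\in Q_k(S^k\omega)$, estimate~\eqref{eq-X} gives
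\[
\Bigl|\phi_{t_n}(y)-\sum_{k<n}X(S^k\omega)\Bigr|
\le C\sum_{k\ge0}\kappa^kr(w_k).
\]
The right side has finite expectation, so it is finite almost surely. Given
$N$, choose $n$ with $t_n\le N<t_{n+1}$. Then $n\le N$ and $N/n\to\bar r$.
Also $N-t_n<r(w_n)=O(N^{1/p})$ by~\eqref{eq-BC}. As $\phi$ is bounded,
\begin{equation}\label{eq-main}
\phi_N(z)=\sum_{k<n}X(S^k\omega)+O(N^{1/p})\quad\text{a.s.}
\end{equation}

\emph{Conclusion.} By~\eqref{eq-main} and the ergodic theorem,
$\phi_N(z)/N\to\E X/\bar r$ almost surely. In the case $m'=m$, the variables
$\phi_N(z)/N$ are uniformly bounded and have mean zero. Therefore $\E X=0$.
Since $X$ does not depend on $m'$, Proposition~\ref{prop-Bern} applies for
every $m'$, and we adjoin $W$ by Theorem~\ref{thm-transfer}. Then
\[
\phi_N(z)=W(t_n)+O(N^\beta)=W(N)+O(N^\beta)\quad\text{a.s.},
\]
where the last step is Proposition~\ref{prop-BM} with $b=1/p$.
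\end{proof}

\subsection{ASIP for nonuniformly expanding systems}
\label{sec-nue}

We recall the setting of~\cite[Theorem~2.9]{MN}. The space $(M,d)$ is a bounded
metric space, and $T:M\to M$ is nonsingular and ergodic for a Borel probability
measure $\eta$. A set $Y\subset M$ is partitioned into at most countably many
sets $Y_a$ of positive measure, with associated integers $R_a\ge1$. As before,
$R=R_a$ and $f=T^{R_a}$ on $Y_a$. The map $T$ is \emph{nonuniformly expanding}
if there are $\lambda>1$, $C>0$ and $\gamma\in(0,1)$ such that for every $a$:
\begin{itemize}
\item[(1)] $f$ maps $Y_a$ bijectively onto $Y$, modulo null sets;
\item[(2)] $d(fx,fy)\ge\lambda d(x,y)$ on $Y_a$;
\item[(3)] $d(T^\ell x,T^\ell y)\le Cd(fx,fy)$ on $Y_a$, for $0\le\ell<R_a$;
\item[(4)] $f_*(\eta|_{Y_a})=g_a\,\eta|_Y$, where
$|\log g_a(x)-\log g_a(y)|\le Cd(x,y)^\gamma$ almost everywhere on $Y$;
\item[(5)] $\int_YR\,d\eta<\infty$.
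\end{itemize}
Let $m\ll\eta$ be the invariant probability measure of such a
system~\cite[Theorem~1]{Y99}. We use nothing about $m$ beyond invariance and
absolute continuity. Moments of $R$ refer to $\eta|_Y$. (The invariant
densities for $T$ and for $f$ are bounded below on $Y$, so a moment condition
for either invariant measure implies the one for $\eta$.) The following
contains Theorem~\ref{thm-intro}.

\begin{thm}\label{thm-expand}
Suppose that $T$ satisfies (1)--(5) with $R\in L^p$, and that $\phi$ is
H\"older with $\int\phi\,dm=0$. Then $\phi$ satisfies the ASIP with exponent
$\beta$ under every probability measure $m'\ll\eta$, and in particular
under~$m$.
\end{thm}

\begin{proof}
Since $f$ is nonsingular, we can remove a null set from $Y$ so that
$fY\subset Y$ and (2)--(4) hold everywhere. By~(2),
$d(x,y)\le\lambda^{-s(x,y)}\diam M$ on $Y$. So~(4) gives~\eqref{eq-GM} with
$\mu=\eta|_Y/\eta(Y)$ and $\theta=\lambda^{-\gamma}$, and~\eqref{eq-tower}
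follows.

If $s(x,y)>2n$ and $0\le\ell<R(f^nx)$, then by~(3),
\begin{equation}\label{eq-close}
d(T^\ell f^nx,T^\ell f^ny)\le Cd(f^{n+1}x,f^{n+1}y)\le C\lambda^{-n}\diam M.
\end{equation}
Hence H\"older functions are dynamically H\"older.

The set of points that visit $Y$ infinitely often is invariant and contains
$Y$, so it has full $\eta$-measure. Let $z$ have law $\eta$, and let $L$ be the
time of its first visit. If $\nu(E)=0$, then $\bigcup_kT^{-k}\iota^{-1}E$ is
$\eta$-null by nonsingularity, so $\iota(T^Lz)\notin E$ almost surely. Thus
$\eta$ is admissible, and so are $m$ and $m'$. Apply Theorem~\ref{thm-tower}.
\end{proof}

\paragraph{Nonuniformly expanding semiflows}
Let $h:M\to(0,\infty)$ be bounded, with mean $\bar h=\int h\,dm$. On
$M^h=\{(x,u):0\le u<h(x)\}$, the semiflow $T_t$ raises $u$ at unit speed, with
$(x,h(x))$ identified with $(Tx,0)$. It preserves
$m^h=(m\times\mathrm{Leb})/\bar h$. A bounded $\psi:M^h\to\R$ is called
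H\"older if $\psi(\cdot,u)$ is H\"older uniformly in $u$. Put
\[
\phi(x)=\int_0^{h(x)}\psi(x,u)\,du.
\]
If $h$ and $\psi$ are H\"older, then so is $\phi$, because
\[
|\phi(x)-\phi(y)|\le|\psi|_\infty|h(x)-h(y)|
+|h|_\infty\sup_{u<\min\{h(x),h(y)\}}|\psi(x,u)-\psi(y,u)|.
\]

\begin{cor}\label{cor-semiflow}
Let $T$ and $m$ be as in Theorem~\ref{thm-tower}. Suppose that $\psi$ is
bounded, $\int\psi\,dm^h=0$, and $h$ and $\phi$ are dynamically H\"older. Then
an extension of $(M^h,m^h)$ carries a Brownian motion $\widetilde W$ such that
\[
\int_0^t\psi\circ T_v\,dv=\widetilde W(t)+O(t^\beta)
\quad\text{a.s.\ as $t\to\infty$.}
\]
In particular, this holds for H\"older $h$ and mean zero H\"older $\psi$ when
$T$ is nonuniformly expanding with $R\in L^p$.
\end{cor}

\begin{proof}
If $(z,u)$ has law $m^h$, then $z$ has the admissible law $hm/\bar h$. Also
$\int\phi\,dm=0$. By Theorems~\ref{thm-tower} and~\ref{thm-transfer},
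$\phi_N(z)=W(N)+O(N^\beta)$. Since $\beta>\frac14$, we can choose $b$ with
$\frac12<b<\min\{1,2\beta\}$. A Brownian motion is $O(N^b)$ at time $N$, so
Theorem~\ref{thm-tower}, applied to $h-\bar h$ with exponent $b$, gives
$h_N(z)=N\bar h+O(N^b)$ almost surely.

Given $t$, choose $N$ with $h_N(z)\le t+u<h_{N+1}(z)$. As $h$ is bounded,
$t/\bar h=N+O(N^b)$. By Proposition~\ref{prop-BM},
\[
\int_0^t\psi(T_v(z,u))\,dv=\phi_N(z)+O(1)=W(t/\bar h)+O(t^\beta).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk-piece}
The two points compared in~\eqref{eq-close} lie in a common set $T^\ell Y_a$
with $\ell<R_a$. It is therefore enough that $\phi$ and $h$ be bounded, and
H\"older on each of these sets with uniform exponent and constant.
\end{rmk}

\section{Nonuniformly hyperbolic systems}
\label{sec-hyp}

Condition~\eqref{eq-dyn} already allows dependence on the past, so
Theorem~\ref{thm-tower} applies directly to the systems
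of~\cite[Section~3]{MN}. There, $T$ is a diffeomorphism of a Riemannian
manifold $(M,d)$, singularities being allowed, and $m$ is an invariant
probability measure. A set $\Lambda\subset M$ is covered by disjoint stable
disks $W^s(x)$. The hypotheses are as follows, in our notation.
\begin{itemize}
\item[(A1)] $\Lambda$ has an at most countable partition $\{\Lambda_a\}$ that
does not separate points of a common stable disk. There are integers $R_a\ge1$
such that $f=T^{R_a}$ maps $\Lambda_a$ into $\Lambda$, and
$T^{R_a}W^s(x)\subset W^s(fx)$ for $x\in\Lambda_a$.
\item[(A2)] Some set $W^u\subset\Lambda$ meets each stable disk exactly once,
and for some $C\ge1$ and $\alpha\in(0,1)$,
\begin{itemize}
\item[(i)] $d(T^jx,T^jy)\le C\alpha^j$ if $y\in W^s(x)$ and $j\ge0$;
\item[(ii)] $d(T^\ell f^kx,T^\ell f^ky)\le C\alpha^{s(x,y)-k}$ if
$x,y\in W^u$, $0\le k<s(x,y)$ and $0\le\ell<R(f^kx)$.
\end{itemize}
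\item[(A3)] Itineraries separate the points of the quotient $\bar\Lambda$ of
$\Lambda$ by the stable disks.
\item[(A4)] The quotient map $\bar f:\bar\Lambda\to\bar\Lambda$ is Gibbs-Markov
with full branches, as in~\eqref{eq-GM}, for a probability measure $\bar\mu$.
The tower $\Delta=\{(x,\ell)\in\Lambda\times\Z:0\le\ell<R(x)\}$ carries a
probability measure $\tilde m$ whose image under $(x,\ell)\mapsto T^\ell x$ is
$m$, and whose image on the quotient tower is
$(\bar\mu\times\text{counting})/\int R\,d\bar\mu$.
\end{itemize}

\begin{rmk}
In~\cite{MN}, inequality (A2)(ii) is displayed for $k=0$ and is applied for all
$k$ in the proof of their Lemma~3.2. We have stated it in the form in which it
is used there, which follows from Young's condition~\cite[(P4)(a)]{Y98}. Our
separation time differs from theirs by at most $1$, which affects only
constants. We do not need (A3).
\end{rmk}

\begin{thm}\label{thm-hyp}
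Assume (A1)--(A4) and $R\in L^p(\bar\mu)$. Then every H\"older $\phi$ with
$\int\phi\,dm=0$ satisfies the ASIP with exponent $\beta$ under $m$.
\end{thm}

\begin{proof}
Take $Y=\Lambda$, and let $\mu$ be the normalised restriction of $\tilde m$ to
$\Lambda\times\{0\}$. Then $\mu$ projects to $\bar\mu$. By~(A1), itineraries
are constant on stable disks, so $\nu=\iota_*\mu$ is the law of the itinerary
for $(\bar f,\bar\mu)$. This gives~\eqref{eq-tower}.

Suppose that $s(x,y)>2n$ and $0\le\ell<R(f^nx)$. Let $\hat x,\hat y$ be the
points of $W^u$ on the stable disks of $x,y$. At all four points,
$T^\ell f^n=T^j$ with the same $j\ge n$. Comparing $x$ with $\hat x$, then
$\hat x$ with $\hat y$, then $\hat y$ with $y$, we get from~(A2) that
\[
d(T^\ell f^nx,T^\ell f^ny)\le C\alpha^j+C\alpha^{s(x,y)-n}+C\alpha^j
\le3C\alpha^n.
\]
Hence H\"older functions are dynamically H\"older.

Finally, let $(x,\ell)$ have law $\tilde m$, and set $z=T^\ell x$ and
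$L=R(x)-\ell$. Then $z$ has law $m$ and $T^Lz=fx$. By~(A4), the law of
$\iota(fx)$ is a multiple of $(\sum_aR_ag_a)\nu$. So $m$ is admissible, and
Theorem~\ref{thm-tower} applies.
\end{proof}

\paragraph{Nonuniformly hyperbolic flows}
The proof just given also verifies the hypotheses of
Corollary~\ref{cor-semiflow}, and so yields the result for suspensions.

\begin{cor}\label{cor-flow}
Let $T$ be as in Theorem~\ref{thm-hyp}, and let $h$ be a H\"older roof
function. Then every mean zero H\"older observation of the flow on $(M^h,m^h)$
satisfies the ASIP with exponent $\beta$.\qed
\end{cor}

Remark~\ref{rmk-piece} remains valid, with $\Lambda_a$ in place of $Y_a$.

\section{Applications}
\label{sec-app}

If $\mu(R\ge n)=O(n^{-q})$ with $q>2$, then $R\in L^p$ for all $p<q$, and the
ASIP holds with any exponent greater than $\max\{1/q,1/4\}$. This covers the
examples collected in~\cite[Section~4]{MN}. Among them are the
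Liverani--Saussol--Vaienti maps with parameter below $\frac12$, the Viana maps,
and classes of Lozi and H\'enon maps.

\paragraph{Billiard maps and Lorentz flows}
The geometric input for Theorem~\ref{thm-Lorentz} is the same as in~\cite{MN}.
The collision map satisfies (A1)--(A4) with exponential tails for $R$, by
Young~\cite{Y98} for finite horizon and by Chernov~\cite{Ch} for infinite
horizon. Theorem~\ref{thm-hyp} with $p=4$ gives the statement for the map.

The flow is the suspension by the free flight time $h$. For finite horizon, $h$
is bounded and is uniformly H\"older on the domains of continuity of the
collision map. By the construction of the tower, each set $T^\ell\Lambda_a$
with $\ell<R_a$ lies in one such domain. Corollary~\ref{cor-flow} and
Remark~\ref{rmk-piece} give the statement for the flow.

\appendix
\section{Martingales and Brownian motion}

\begin{thm}[Skorokhod embedding {\cite[Theorem~A.1]{HH}}]\label{thm-Sk}
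Let $q\ge1$ and let $(V_k)_{k\ge0}$ be martingale differences in $L^{2q}$. Some
probability space carries a standard Brownian motion $B$, a sequence $(V_k')$
with the same law as $(V_k)$, random variables $\tau_k\ge0$, and a filtration
$(\cG_k)$ to which $V_k'$ and $\tau_k$ are adapted, such that
$\sum_{k<n}V_k'=B(\sum_{k<n}\tau_k)$ for all $n$ and
\[
\E(\tau_k|\cG_{k-1})=\E\bigl((V_k')^2|\cG_{k-1}\bigr),\qquad
\E\tau_k^q\le C_q\,\E|V_k|^{2q}.
\]
\end{thm}

\begin{thm}[Chow's strong law {\cite[Theorem~2.18]{HH}}]\label{thm-Chow}
If $1<q\le2$ and the martingale differences $U_k$ are bounded in $L^q$, then
$\sum_{k<n}U_k=o(n^b)$ almost surely for every $b>1/q$.
\end{thm}

\begin{prop}\label{prop-BM}
Let $B$ be a Brownian motion and $0<b<2\beta$. Almost surely, for every $C>0$,
\[
\sup\bigl\{|B(t)-B(t')|:\ 0\le t,t'\le Cn,\ |t-t'|\le Cn^b\bigr\}=O(n^\beta).
\]
\end{prop}

\begin{proof}
We may assume that $B$ is standard and that $C$ is a positive integer. Both
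times lie in $[j,j+2Cn^b]$ for some integer $0\le j\le Cn$. By the reflection
principle, the probability that $|B-B(j)|$ exceeds $n^\beta$ somewhere on this
interval is at most $2\exp(-n^{2\beta-b}/(4C))$. Sum over $j$ and $n$, and use
the Borel--Cantelli lemma.
\end{proof}

\section{Extension of probability spaces}

\begin{thm}[Transfer {\cite[Theorem~6.10]{Kal}}]\label{thm-transfer}
Let $(U,V)$ be a pair of random elements, with $V$ taking values in a Polish
space. Let $U'$, defined on any probability space, have the same law as $U$.
Then the product of that space with $([0,1],\mathrm{Leb})$ carries a random
element $V'$ such that $(U',V')$ has the same law as $(U,V)$.
\end{thm}

\end{document}
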